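\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\interior}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Minimal volume product under the rotations of a cube or a simplex:
a proof by inscribed simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iriyeh and Shibata found the least volume product of an $n$-dimensional convex body
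invariant under the rotation group of a cube or of a regular simplex.
We give a short and elementary proof of their two inequalities.
In each chamber of the full symmetry group we inscribe one simplex in the body and one in
its polar, and the product of the two volumes does not depend on the body.
The argument also covers the other regular polytopes, identifies the minimizers,
and removes a parity assumption from a symplectic application.
\end{abstract}

\section{Introduction and main results}

Let $\K^n$ be the class of {\it convex bodies} in $\R^n$, that is, of compact convex sets
having interior points, and let $\K^n_0$ consist of those with $K=-K$.
We write $|K|$ for the volume of $K$ and $o$ for the origin.
When $o \in \interior K$, the {\it polar body} of $K$ is
\begin{equation*}
K^\circ := \{ y \in \R^n;\ x \cdot y \leq 1 \text{ for all } x \in K \}.
\end{equation*}
The {\it volume product} $\mathcal{P}(K)$ is the least value of $|K|\,|(K-z)^\circ|$ over
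$z \in \interior K$. The minimizing point $z$ is unique and is called the
{\it Santal\'o point}.
The study of lower bounds for $\mathcal{P}$ has been guided by two conjectures going back
to Mahler \cite{Ma1}, \cite{Ma2}.

\begin{conjecture}
\label{conj:1}
If $K \in \K^n_0$, then $\mathcal{P}(K) \geq 4^n/n!$.
\end{conjecture}

\begin{conjecture}
\label{conj:2}
If $K \in \K^n$, then $\mathcal{P}(K) \geq (n+1)^{n+1}/(n!)^2$.
\end{conjecture}

Mahler settled the planar case of both \cite{Ma2}.
In dimension three, the first is due to Iriyeh and Shibata \cite{IS1}
(see also \cite{FHMRZ}), and the second to Chen, Li, Xi and Xu \cite{CLXX}.
Proofs in all dimensions were announced in September 2026 in the preprints \cite{O1},
\cite{O2}. None of these results is used below.

This article concerns bodies with prescribed symmetries. Let $n \geq 2$.
For a subgroup $G \subset O(n)$, let $\K^n(G)$ be the class of convex bodies preserved by
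every element of $G$.
For a regular polytope $P$ centered at $o$, put
\begin{equation*}
O(P):=\{g \in O(n);\ gP=P\}, \qquad SO(P):=O(P) \cap SO(n).
\end{equation*}
Barthe and Fradelizi \cite[Theorem 1 (i)]{BF} showed that $P$ minimizes $\mathcal{P}$ on
$\K^n(O(P))$.
Iriyeh and Shibata \cite{IS3} proved that the rotations suffice when $P$ is the regular
cross-polytope $\Diamond^n$ (which has the same symmetries as the cube) or the regular
simplex $\triangle^n$. Our purpose is to give a simpler proof of their two theorems.

\begin{theorem}[{\cite[Theorem 1.1]{IS3}}]
\label{thm:1}
Every $K \in \K^n(SO(\Diamond^n))$ satisfies
\begin{equation*}
|K|\,|K^\circ| \geq \frac{4^n}{n!} = |\Diamond^n|\,|(\Diamond^n)^\circ|.
\end{equation*}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{IS3}}]
\label{thm:2}
Every $K \in \K^n(SO(\triangle^n))$ satisfies
\begin{equation*}
|K|\,|K^\circ| \geq \frac{(n+1)^{n+1}}{(n!)^2} = |\triangle^n|\,|(\triangle^n)^\circ|.
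\end{equation*}
\end{theorem}

\begin{remark}
(i) Neither group fixes a nonzero vector. Hence $o$ is both the centroid and the Santal\'o
point of $K$, and $\mathcal{P}(K)=|K|\,|K^\circ|$.
(ii) For odd $n$, Theorem \ref{thm:1} is not a case of either conjecture: $K$ need not be
centrally symmetric, and the bound exceeds that of Conjecture \ref{conj:2}.
(iii) The values of the volume product at $\Diamond^n$ and $\triangle^n$ are classical.
They are also recovered in Section 5.1.
\end{remark}

The proof in \cite{IS3} first smooths $K$ and carries a piece of $\partial K$ to
$\partial K^\circ$ by the gradient of the gauge function.
It then applies a signed volume estimate, derived from Stokes' theorem, and finishes by an
induction over lower dimensional sections in the manner of \cite{Me} and \cite{BF}.
The present proof needs no smoothing, integration or induction.
It looks at $K$ only along the rays through the centroids of the faces of $P$.
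For $n \geq 3$, the rotations about such a ray force the radii of $K$ and $K^\circ$ along
it to be reciprocal.
The endpoints of these radii span simplices in $K$ and in $K^\circ$, and the radii cancel
when the volumes are multiplied.

Both ingredients have precedents.
Averaging over a group is a standard way to obtain the reciprocity. A smooth form of it
appears in \cite[Sections 3 and 4]{IS3}, and Aliev \cite{Al} uses it on the axes of the
tetrahedron.
Simplices indexed by flags, with reciprocally scaled vertices, were used by Nazarov,
Petrov, Ryabogin and Zvavitch \cite{NPRZ} and by Kim and Reisner \cite{KR} to prove the
local minimality of the cube and of the simplex. There they approximate a body close to the
polytope, and the error has to be estimated.
Our observation is that under rotational symmetry they lie inside $K$ and $K^\circ$,
however far $K$ is from $P$.

The same argument gives a more complete statement.

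\begin{theorem}
\label{thm:3}
Let $n \geq 3$, let $P \subset \R^n$ be a regular polytope centered at $o$, and let
$K \in \K^n(SO(P))$. Then $|K|\,|K^\circ| \geq |P|\,|P^\circ|$.
Equality holds exactly when $K$ is a dilate of $P$ or of $P^\circ$.
\end{theorem}

For $n=3$ this is \cite[Theorem 1.5 (i)--(iii)]{IS2}.
The introduction of \cite{IS2} also announces that the groups $SO(P)$ can be treated in
higher dimensions, but we know of no earlier proof for the three exceptional regular
polytopes in $\R^4$.

Theorem \ref{thm:1} was applied in \cite{IS3} to Viterbo's inequality
$c(\Sigma)^n \leq n!\,|\Sigma|$ for convex domains $\Sigma \subset \R^{2n}$ \cite{V}.
Here $c$ is a symplectic capacity, normalized to equal $\pi$ on the unit ball and on the
unit cylinder. The inequality fails for general convex domains \cite{HO}.
The following is proved for even $n$ in \cite[Corollary 1.6]{IS3}, and the odd case is left
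open in \cite[Remark 1.7]{IS3}.

\begin{corollary}
\label{cor:1}
Let $n \geq 3$, $K \in \K^n(SO(\Diamond^n))$ and $L \in \K^n_0$.
For every symplectic capacity $c$ on $(\R^n_x \times \R^n_y, dx \wedge dy)$, we have
$c(K \times L)^n \leq n!\,|K|\,|L|$.
\end{corollary}

Section 2 contains the basic estimate and its planar counterpart.
Sections 3 and 4 evaluate the constant for the two groups, which completes the proofs of
Theorems \ref{thm:2} and \ref{thm:1}.
Section 5, which is not needed for those proofs, treats Theorem \ref{thm:3} and
Corollary \ref{cor:1}.

\section{Preliminaries}

\subsection{Notations}

We use $\conv$ for the convex hull, $\pos$ for the positive hull, $\|x\|$ for the Euclidean
norm, and $\#W$ for the order of a group $W$.
Since $(gK)^\circ=gK^\circ$ for $g \in O(n)$, a body and its polar have the same orthogonal
symmetries.

Given a basis $w_1,\dots,w_n$ of $\R^n$, put
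\begin{equation*}
C:=\pos\{w_1,\dots,w_n\}, \qquad H_i:=\Span\{w_j;\ j \neq i\}, \qquad
D:=|\det(w_1,\dots,w_n)|,
\end{equation*}
and let $s_i$ be the orthogonal reflection in the hyperplane $H_i$.
We call the basis {\it adapted} to a finite group $W \subset O(n)$ if
\begin{itemize}
\item[(A1)] $s_1,\dots,s_n$ belong to $W$;
\item[(A2)] the cones $gC$ $(g \in W)$, called {\it chambers}, have pairwise disjoint
interiors.
\end{itemize}

\subsection{The chamber estimate}

In this subsection $n \geq 3$, the basis $w_1,\dots,w_n$ is adapted to $W$, and
$K \in \K^n(G)$, where $G:=W \cap SO(n)$.

\begin{lemma}
\label{lem:1}
The origin is an interior point of $K$, and for each $k$ there are $t_k, t_k^\circ>0$ such
that
\begin{equation*}
t_k t_k^\circ \|w_k\|^2=1, \qquad
t_k\, g w_k \in K, \qquad t_k^\circ\, g w_k \in K^\circ \qquad \text{for all } g \in W.
\end{equation*}
\end{lemma}

\begin{proof}
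Let $G_k$ be the stabilizer of $w_k$ in $G$.
We claim that a vector $x$ fixed by $G_k$ is a multiple of $w_k$.
Given $i \neq k$, choose $j \notin \{i,k\}$, which is possible as $n \geq 3$.
Then $s_i s_j \in G_k$, so $x-s_i x=x-s_j x$.
This vector is normal to the two distinct hyperplanes $H_i$ and $H_j$, hence it is zero.
Thus $x \in \bigcap_{i \neq k} H_i=\R w_k$, as claimed.
In particular, the centroid of $K$ lies in $\R w_1 \cap \R w_2=\{o\}$, so
$o \in \interior K$.

Let $h>0$ be the maximum of $x \cdot w_k$ over $x \in K$.
Then $t_k^\circ w_k \in K^\circ$ for $t_k^\circ:=1/h$.
Take a point where the maximum is attained and average its images under $G_k$.
The average lies in $K$ and is fixed by $G_k$, so it has the form $t_k w_k$.
Its inner product with $w_k$ is still $h$, so $t_k\|w_k\|^2=h$.

Finally, let $g \in W$ and $i \neq k$.
One of $g$ and $g s_i$ belongs to $G$, and both send $w_k$ to $g w_k$.
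Hence $t_k\, g w_k \in K$ and $t_k^\circ\, g w_k \in K^\circ$.
\end{proof}

\begin{proposition}
\label{prop:1}
We have
\begin{equation}
\label{eq:1}
|K|\,|K^\circ| \geq
\left(\frac{\#W}{n!}\right)^2 \frac{D^2}{\|w_1\|^2 \cdots \|w_n\|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the following two simplices in $C$:
\begin{equation*}
S:=\conv\{o,t_1 w_1,\dots,t_n w_n\}, \qquad
T:=\conv\{o,t_1^\circ w_1,\dots,t_n^\circ w_n\}.
\end{equation*}
By Lemma \ref{lem:1} and convexity, $gS \subset K$ and $gT \subset K^\circ$ for every
$g \in W$. By (A2),
\begin{equation}
\label{eq:2}
|K| \geq \#W\,|S| = \frac{\#W}{n!}\,D\,t_1 \cdots t_n, \qquad
|K^\circ| \geq \#W\,|T| = \frac{\#W}{n!}\,D\,t_1^\circ \cdots t_n^\circ.
\end{equation}
Multiply the two inequalities and use $t_k t_k^\circ=\|w_k\|^{-2}$.
\end{proof}

\subsection{The planar estimate}

A nontrivial rotation of the plane has no axis, so the case $n=2$ is treated separately.
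The next bound is due to B\"or\"oczky, Makai, Meyer and Reisner \cite{BMMR}.
We include a proof, which is a variant of the two-triangle argument in
\cite[Section 2]{IS2}.

\begin{lemma}
\label{lem:2}
If $m \geq 3$ and $K \in \K^2$ is invariant under the rotation $R$ through $2\pi/m$, then
$|K|\,|K^\circ| \geq m^2 \sin^2(\pi/m)$.
\end{lemma}

\begin{proof}
The centroid of $K$ is $o$.
Rescale $K$ so that it lies in the unit disc and contains a unit vector $v$.
Then $v$ and $Rv$ belong to both $K$ and $K^\circ$.
Let $u$ be the unit vector bisecting the sector $A:=\pos\{v,Rv\}$.
For $z \in A$, the triangles $\conv\{o,v,z\}$ and $\conv\{o,z,Rv\}$ lie in $A$, do not
overlap, and have total area
\begin{equation*}
\tfrac12 \det(v-Rv,z)=(z \cdot u)\sin(\pi/m).
\end{equation*}
Let $h$ be the maximum of $x \cdot u$ on $K$, attained at $p$.
Since $\|p\| \leq 1$ and $p \cdot u \geq v \cdot u=\cos(\pi/m)$, we have $p \in K \cap A$.
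Also $u/h \in K^\circ \cap A$.
Taking $z=p$ and $z=u/h$, and summing over the $m$ rotated sectors, we get
$|K| \geq mh\sin(\pi/m)$ and $|K^\circ| \geq mh^{-1}\sin(\pi/m)$.
\end{proof}

\section{The case $G=SO(\triangle^n)$}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $n=2$, Lemma \ref{lem:2} with $m=3$ gives the bound $27/4$. Let $n \geq 3$.
Identify $\R^n$ isometrically with the hyperplane in $\R^{n+1}$ orthogonal to
$\one:=e_1+\dots+e_{n+1}$, in such a way that $W:=O(\triangle^n)$ acts by permuting the
coordinates. Then $\#W=(n+1)!$. Put
\begin{equation*}
w_k:=e_1+\dots+e_k-\frac{k}{n+1}\,\one \qquad (k=1,\dots,n).
\end{equation*}
Every $x$ in the hyperplane equals $\sum_{k=1}^n (x_k-x_{k+1})w_k$.
So $C=\{x_1 \geq \dots \geq x_{n+1}\}$, and $s_i$ exchanges $x_i$ and $x_{i+1}$.
This gives (A1). Condition (A2) holds because only the identity permutation keeps a
strictly decreasing sequence decreasing.

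We have $\|w_k\|^2=k(n+1-k)/(n+1)$, and the product of these numbers is $(n!)^2/(n+1)^n$.
Since $\one$ is orthogonal to every $w_k$,
\begin{equation*}
D\sqrt{n+1}=|\det(w_1,\dots,w_n,\one)|=|\det(e_1,\,e_1+e_2,\,\dots,\,\one)|=1.
\end{equation*}
Therefore \eqref{eq:1} reads
\begin{equation*}
|K|\,|K^\circ| \geq (n+1)^2 \cdot \frac{1}{n+1} \cdot \frac{(n+1)^n}{(n!)^2}
=\frac{(n+1)^{n+1}}{(n!)^2}. \qedhere
\end{equation*}
\end{proof}

\section{The case $G=SO(\Diamond^n)$}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For $n=2$, Lemma \ref{lem:2} with $m=4$ gives the bound $8$. Let $n \geq 3$.
For $\Diamond^n=\conv\{\pm e_1,\dots,\pm e_n\}$, the group $W:=O(\Diamond^n)$ consists of
the $2^n n!$ signed permutations of the coordinates. Put
\begin{equation*}
w_k:=e_1+\dots+e_k \qquad (k=1,\dots,n).
\end{equation*}
Then $C=\{x_1 \geq \dots \geq x_n \geq 0\}$.
The reflection $s_i$ exchanges $x_i$ and $x_{i+1}$ for $i<n$, and $s_n$ changes the sign
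of $x_n$. This gives (A1). Condition (A2) holds because only the identity keeps a positive,
strictly decreasing sequence positive and decreasing.
Since $D=1$ and $\|w_k\|^2=k$, inequality \eqref{eq:1} reads
\begin{equation*}
|K|\,|K^\circ| \geq \frac{(2^n)^2}{n!}=\frac{4^n}{n!}. \qedhere
\end{equation*}
\end{proof}

\section{From the chamber estimate to further results}

\subsection{Regular polytopes and the equality case}

A {\it flag} of a polytope $P \subset \R^n$ is a chain of faces
$F_1 \subset \dots \subset F_n$ with $\dim F_k=k-1$.
Regularity of $P$ means that $O(P)$ is transitive on the flags.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Put $W:=O(P)$, fix a flag, and let $w_k$ be the centroid of $F_k$.
The simplex $\conv\{o,w_1,\dots,w_n\}$ is a cell of the barycentric subdivision of $P$,
whose $n$-dimensional cells correspond bijectively to the flags.
Thus $w_1,\dots,w_n$ is a basis, and only the identity of $W$ fixes the flag.
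It follows that (A2) holds and that the chambers cover $\R^n$.
For each $i$, there is a second flag which differs from ours only in $F_i$.
The element of $W$ carrying our flag to it fixes $H_i$ pointwise and is not the identity,
so it is $s_i$. Hence (A1) holds, and \eqref{eq:1} is valid for all $K \in \K^n(SO(P))$.

We next show that \eqref{eq:1} is an equality for $K=P$.
The points $t_k w_k \in P$ and $t_k^\circ w_k \in P^\circ$ have inner product $1$, so
$t_k w_k \in \partial P$. Thus $t_k=1$ and $t_k^\circ=\|w_k\|^{-2}$.
The hyperplane $\{x \cdot w_k=\|w_k\|^2\}$ supports $P$ at a relative interior point of
$F_k$, so it contains $F_k$. In particular,
\begin{equation}
\label{eq:3}
w_j \cdot w_k=\|w_k\|^2 \qquad (j \leq k).
\end{equation}
The simplices $gS$ form the barycentric subdivision of $P$.
By \eqref{eq:3}, $T=\{y \in C;\ y \cdot w_1 \leq 1\}$, which contains $P^\circ \cap C$;
so the simplices $gT$ fill $P^\circ$.
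Both inequalities in \eqref{eq:2} are therefore equalities, and the right-hand side of
\eqref{eq:1} is $|P|\,|P^\circ|$.
This proves the inequality of the theorem. Dilates of $P$ and $P^\circ$ clearly attain it.

Conversely, suppose that $K$ attains equality.
Then \eqref{eq:2} consists of equalities, which forces $K \cap gC=gS$ and
$K^\circ \cap gC=gT$ for all $g \in W$.
So $K$ and $K^\circ$ are $W$-invariant polytopes.
Define $y$ by $y \cdot t_k w_k=1$ for all $k$.
The face of $S$ opposite to $o$ lies in a facet of $K$, so $y$ is a vertex of $K^\circ$.
Let $\nu_i$ be the unit normal of $H_i$ with $\nu_i \cdot w_i>0$.
Since $s_i y \in K^\circ$,
\begin{equation*}
1 \geq s_i y \cdot t_i w_i=1-2t_i(y \cdot \nu_i)(\nu_i \cdot w_i).
\end{equation*}
Hence $y \cdot \nu_i \geq 0$ for all $i$, that is, $y \in C$.
So $y$ is a vertex of $T$, say $y=t_j^\circ w_j$, and
$t_j^\circ t_k\, w_j \cdot w_k=1$ for all $k$. By \eqref{eq:3}, this means
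\begin{equation*}
t_k=t_j \quad (k \leq j), \qquad t_k^\circ=t_j^\circ \quad (k \geq j).
\end{equation*}
Exchanging the roles of $K$ and $K^\circ$, we find an index $l$ with
\begin{equation*}
t_k^\circ=t_l^\circ \quad (k \leq l), \qquad t_k=t_l \quad (k \geq l).
\end{equation*}
If $l \leq j$, all the $t_k$ are equal and $K=t_1P$.
If $l \geq j$, all the $t_k^\circ$ are equal and $K^\circ=t_1^\circ P$.
\end{proof}

\subsection{Lagrangian products}

Here we use a result of Artstein-Avidan, Karasev and Ostrover \cite[Remark 4.2]{AKO}.
If $M, L \in \K^n_0$ and $r$ is the largest number with $rL^\circ \subset M$, then the
cylindrical capacity of $M \times L$ equals $4r$.
As this is the largest capacity, $c(M \times L) \leq 4r$ for every $c$.

\begin{proof}[Proof of Corollary \ref{cor:1}]
Put $M:=\conv(K \cup (-K))$, so that $M^\circ=K^\circ \cap (-K^\circ)$.
The group $W=O(\Diamond^n)$ contains $-\operatorname{Id}$ for every $n$.
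Hence $\bigcup_{g \in W} gT$ is a centrally symmetric subset of $K^\circ$, and so it lies
in $M^\circ$.
Thus \eqref{eq:2} remains true with $M^\circ$ in place of $K^\circ$, and the computation in
Section 4 gives $|K|\,|M^\circ| \geq 4^n/n!$.
We conclude as in \cite[Section 5]{IS3}.
With $r$ as above, $rM^\circ \subset L$, and therefore
\begin{equation*}
c(K \times L)^n \leq c(M \times L)^n \leq (4r)^n
\leq n!\,|K|\,|rM^\circ| \leq n!\,|K|\,|L|. \qedhere
\end{equation*}
\end{proof}

\end{document}
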